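\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}
\newcommand{\W}{\mathcal W}
\newcommand{\Sec}{\mathcal S}
\newcommand{\Cay}{\mathscr C}
\newcommand{\Eu}{\mathsf E}
\newcommand{\Tr}{\mathsf T}
\newcommand{\kk}{\mathbf k}
\newcommand{\one}{\mathbf 1}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\LL}{\langle\!\langle}
\newcommand{\RR}{\rangle\!\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\diag}{diag}

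\title{\bf LG/CY Correspondence in Dimension One\\ for Arbitrary Finite Groups via Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the Landau-Ginzburg/Calabi-Yau correspondence, in all genera and all sectors, for every simple elliptic singularity and every finite symmetry group containing the grading element. The group need not be abelian. The Fan-Jarvis-Ruan-Witten correlation functions are the Cayley transforms of the Gromov-Witten ones at a point with complex multiplication, of discriminant $-3$, $-4$, $-16$ or $-27$. The last two are not elliptic points, and they occur only for non-abelian groups. When the target is an elliptic orbifold curve, the correspondence holds for the cohomology classes on $\Mb_{g,n}$.
\end{abstract}

\setcounter{tocdepth}{2}\tableofcontents

\section{Introduction}

The Landau-Ginzburg/Calabi-Yau (LG/CY) correspondence compares two enumerative theories attached to a pair $(W,G)$. In this paper a \emph{pair} consists of the following data.
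\begin{enumerate}
\item[(1)] A weighted homogeneous polynomial $W$ on $V=\C^3$ with an isolated critical point, whose weights satisfy $q_1+q_2+q_3=1$. The weights are then $(\frac13,\frac13,\frac13)$, $(\frac14,\frac14,\frac12)$ or $(\frac16,\frac13,\frac12)$. The equation $W=0$ defines an elliptic curve $\E$ in a weighted projective plane, on which $\mathcal O(1)$ has degree $d=3,2,1$ respectively.
\item[(2)] A finite group $G\subset \mathrm{GL}(V)$ which preserves $W$ and the weights, and which contains $J=\diag(e^{2\pi iq_1},e^{2\pi iq_2},e^{2\pi iq_3})$. It is not assumed to be abelian.
\end{enumerate}
The group $\bar G=G/\langle J\rangle$ acts faithfully on $\E$, and it acts on the holomorphic one-form through the determinant. Put
\[
G_0=G\cap \mathrm{SL}(V),\qquad T=G_0/\langle J\rangle,\qquad r=[G:G_0].
\]
Then $T\subset\E[d]$ is the subgroup of translations, $r\in\{1,2,3,4,6\}$, and
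\[
\X_{(W,G)}=[\E/\bar G]=[(\E/T)/\bmu_r]=:\X_r .
\]
This is an elliptic curve for $r=1$. For $r=2,3,4,6$ it is $\mathbb P^1_{2,2,2,2}$, $\mathbb P^1_{3,3,3}$, $\mathbb P^1_{4,4,2}$, $\mathbb P^1_{6,3,2}$.

\subsection*{The two theories}

The Gromov-Witten (GW) theory of $\X_r$ and the Fan-Jarvis-Ruan-Witten (FJRW) theory of $(W,G)$ are cohomological field theories (CohFTs). The second was constructed in \cite{FJR,PV} for diagonal groups and by Favero and Kim \cite{FK} for arbitrary groups. Each state space has a generator in complex degree one: the point class $\mathcal P\in\HH^{\rm GW}$, and the narrow state $\phi\in\HH^{\rm FJRW}$ of the sector $J^{-1}$. We compare the $H^*(\Mb_{g,n})$-valued series
\begin{align*}
\Lambda^{\rm GW}_{g,n}(a_1,\dots,a_n)(\tau)&=\sum_{m\ge0}\Lambda^{\rm GW}_{g,n,m}(a_1,\dots,a_n)\,e^{2\pi i m\tau/r},\\
\Lambda^{\rm FJRW}_{g,n}(a_1,\dots,a_n)(u)&=\sum_{m\ge0}\frac{u^m}{m!}\,\pi_*\Lambda^{\rm FJRW}_{g,n+m}(a_1,\dots,a_n,\phi,\dots,\phi).
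\end{align*}
In the first line $m$ is the degree of the map. In the second, $\pi$ forgets the last $m$ markings. Integration against monomials in $\psi$-classes gives the ancestor correlation functions.

\subsection*{Earlier results}

Shen and Zhou \cite{SZ} proved, for three Fermat polynomials with maximal diagonal group and one pair with $r=2$, that the FJRW correlation functions are the Cayley transforms of the GW correlation functions at an elliptic point of the upper half plane $\mathbb H$. Maximal diagonal groups had been treated by mirror symmetry in \cite{KS,MR,MS}, and further diagonal cases appear in \cite{BP,Ba}. Li, Shen and Zhou \cite{LSZ} settled the Fermat cubic with $G=\langle J\rangle$. Recent preprints address all genera in higher dimension. The quintic is treated in \cite{CCF,Q}, and Chang, Chao and Fan \cite{CCF} also state the correspondence for Fermat polynomials without quadratic terms and diagonal groups.

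All these works concern abelian groups. For non-abelian groups, the only form of the correspondence we know of is the comparison of state spaces by Mukai \cite{Mu}.

\subsection*{LG/CY correspondence at CM points}

We settle the correspondence for all pairs. The Cayley transformation is recalled in Section~\ref{sec:cayley}.

\begin{thm}\label{main}
Let $(W,G)$ be any pair, and put
\begin{equation}\label{taustar}
\tau_*=\frac{d+i\sqrt{4d-d^2}}{2\,|T|}\in\mathbb H .
\end{equation}
There are a Cayley transformation $\Cay$ based at $\tau_*$ and a graded isometry $\mathscr G:\HH^{\rm GW}\to\HH^{\rm FJRW}$, with $\mathscr G(\one)=\one$ and $\mathscr G(\mathcal P)=\phi$, such that the following hold for all $2g-2+n>0$ and all $a_j\in\HH^{\rm GW}$.
\begin{enumerate}
\item[(a)] For every tautological class $\Theta$ on $\Mb_{g,n}$,
\[
\Cay\int_{\Mb_{g,n}}\Theta\cdot\Lambda^{\rm GW}_{g,n}(a_1,\dots,a_n)(\tau)
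=\int_{\Mb_{g,n}}\Theta\cdot\Lambda^{\rm FJRW}_{g,n}(\mathscr Ga_1,\dots,\mathscr Ga_n)(u).
\]
\item[(b)] If $r>1$, then, with $\Cay$ applied to the coefficients,
\[
\Cay\,\Lambda^{\rm GW}_{g,n}(a_1,\dots,a_n)(\tau)=\Lambda^{\rm FJRW}_{g,n}(\mathscr Ga_1,\dots,\mathscr Ga_n)(u)
\quad\text{in } H^*(\Mb_{g,n})[[u]].
\]
\end{enumerate}
\end{thm}

The equality of classes in (b) is not proved here for $r=1$. The point $\tau_*$ has complex multiplication (CM), and its possible values are listed in Table~\ref{tab}.

\begin{table}[h]
\centering
\caption{The base point of the Cayley transformation}\label{tab}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}\hline
$(d,|T|)$ & $G_0$ & discriminant & $j(\tau_*)$\\\hline
$(1,1),\ (3,1),\ (3,3)$ & abelian & $-3$ & $0$\\
$(2,1),\ (2,2)$ & abelian & $-4$ & $1728$\\
$(2,4)$ & non-abelian of order $16$ & $-16$ & $66^3$\\
$(3,9)$ & non-abelian of order $27$ & $-27$ & $-3\cdot160^3$\\\hline
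\end{tabular}
\end{table}

\begin{cor}\label{cor}
The base point is unique up to $\mathrm{SL}_2(\mathbb Z)$. In particular, when $G_0$ is non-abelian the correspondence holds at no elliptic point. Up to isometry and the normalization of $\Cay$, there are exactly twenty systems of FJRW correlation functions of pairs, one for each $r$ and each row of Table~\ref{tab}.
\end{cor}

The proof does not evaluate the virtual class on any broad state. It has four steps.
\begin{itemize}
\item A relation among divisors on the moduli of cyclic covers of genus one curves shows that the genus one function of $(W,G)$ is determined by that of $(W,G_0)$. The latter solves the Chazy equation, as in \cite{LSZ}.
\item The initial conditions are found from a few narrow genus zero invariants. This produces the point \eqref{taustar}.
\item The main step is a rigidity theorem: a modular genus one function determines the whole genus zero potential. Its starting point is that such a function is too transcendental to be compatible with a nilpotent direction in the quantum product.
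\item Higher genus follows from tautological relations, as in \cite{KS,SZ}, and from Teleman's theorem, as in \cite{MRS}.
\end{itemize}

\subsection*{Outline of the paper}

Section~\ref{sec2} reviews the two theories and studies their genus one functions. Section~\ref{sec3} recalls the Cayley transformation and proves the rigidity theorem. Section~\ref{sec4} determines the initial conditions and proves Theorem~\ref{main}. The narrow invariants are computed in Appendix~\ref{app}.

\section{Genus one functions in GW theory and FJRW theory}\label{sec2}

\subsection{WDVV equations and Getzler's equation}

In both theories the state space $(\HH,\eta)$ is graded by complex degree, with
\[
\HH=\C\one\oplus\HH'\oplus\C\phi,\qquad \HH'=\bigoplus_{0<\theta<1}\HH_\theta,\qquad \eta(\one,\phi)=1 .
\]
On the GW side $\phi$ stands for $\mathcal P$; on the FJRW side see Lemma~\ref{state}. The class $\Lambda_{g,n}(a_1,\dots,a_n)$ has complex degree $g-1+\sum\deg a_j$. At the point $t_0\one+t+u\phi$, with $t\in\HH'$, the genus zero potential is
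\[
F=\tfrac12t_0^2u+\tfrac12t_0\,\eta(t,t)+\Phi(t,u).
\]
The Taylor coefficients of $\Phi$ in $t$ are the functions $\LL a_1,\dots,a_n\RR$ with $a_j\in\HH'$. They vanish unless
\begin{equation}\label{weight}
\textstyle\sum_j(1-\deg a_j)=2,
\end{equation}
so $\Phi$ is a polynomial in $t$. We write $f$ and $K$ for the three-point and four-point functions, and a prime for $d/du$. The genus one potential $F_1$ depends only on $u$. We put
\[
\gamma=F_1'=\LL\phi\RR_{1,1}.
\]
The next lemma is the reconstruction procedure of \cite{KS,SZ}.

\begin{lem}\label{gred}
The integral of $\Lambda_{g,n}(a_1,\dots,a_n)(u)$ against a tautological class is a differential polynomial in $\gamma$ and the coefficients of $\Phi$. The polynomial is the same for all CohFTs of the above form on $(\HH,\eta)$.
\end{lem}
\begin{proof}
By the gluing axioms and induction on $\dim\Mb_{g,n}$, it suffices to treat a monomial in $\psi$- and $\kappa$-classes. Its degree must be $2g-2+\sum(1-\deg a_j)\ge 2g-2$. A monomial of degree at least $\max(g,1)$ is the push-forward of tautological classes from the boundary \cite{FP}. Only the primary functions of genus zero and one remain.
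\end{proof}

For $r>1$ the space $\HH$ is even. Then $F$ satisfies the WDVV equations, and $(F,F_1)$ satisfies Getzler's equation \cite{Ge,DZ1}. Write $c_{abc\dots}$ for the derivatives of $F$, and raise indices with $\eta$. On four copies of a vector $z\in\HH'$, Getzler's equation reads
\begin{equation}\label{getzler}
3\eta(z,z)^2\gamma'+2c_{zzzz}\,\gamma+\tfrac16c^a_{zzz}c^b_{zab}+\tfrac1{24}c^a_{zzzz}c^b_{ab}-\tfrac14c^a_{zzb}c^b_{zza}=0 .
\end{equation}

\begin{dfn}
Let $r>1$. A \emph{solution of type $r$} is a couple $(F,\gamma)$ of the above form, with coefficients in $\C[[u]]$, on a graded space isometric to $H^*_{\rm CR}(\X_r)$, which satisfies the WDVV equations and the full Getzler equation. Isomorphisms are graded isometries which fix $\one$ and $\phi$ and preserve $F$.

For $r=4,6$ write $\HH=\HH^+\oplus\HH^-$, where $\HH^+$ is the sum of the $\HH_\theta$ with $r\theta$ even. A \emph{double cover} of $(F,\gamma)$ is a solution $(F^\flat,2\gamma)$ of type $r/2$ with an involution, such that the restriction of $F^\flat$ to the fixed subspace is isomorphic to $F|_{\HH^+}$.
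\end{dfn}

\subsection{Review of the GW theories}\label{sec:gw}

On the GW side the derivative is $\partial=\frac r{2\pi i}\frac d{d\tau}$. We use four facts.
\begin{enumerate}
\item[(G1)] The coefficients of $\Phi$ are quasi-modular forms of integral weight for a subgroup of finite index in $\mathrm{SL}_2(\mathbb Z)$ \cite{ST,MR,SZ1}.
\item[(G2)] $\gamma=-E_2(\tau)/24$.
\item[(G3)] For $r=4,6$, the theory of $\X_{r/2}$, with $\eta$ and $F$ divided by $2$, is a double cover of the theory of $\X_r$.
\item[(G4)] For $r=4,6$ and $\operatorname{Im}\tau\gg0$, the Frobenius manifold of $\X_r$ is isomorphic, compatibly with the Euler fields, to the base of the miniversal unfolding of $x^4+y^4+\lambda x^2y^2$, respectively $x^6+y^3+\lambda x^4y$ \cite{KS,MR,MS}.
\end{enumerate}
Fact (G2) is classical for $r=1$. In general, a genus one map without orbifold markings induces a $\bmu_r$-cover whose connected components have arithmetic genus one. If the map is non-constant, the cover is trivial, because a translation cannot be intertwined with a rotation. Constant maps with non-trivial cover land at orbifold points, where $\mathcal P$ vanishes. So (G2) follows from the case $r=1$. Fact (G3) holds because a genus zero map whose markings lie in the sectors of $\HH^+$ has exactly two lifts to $\X_{r/2}$.

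\subsection{Review of FJRW theory for finite groups}

Let $\Gamma=G\cdot\C^*$, where $\C^*$ acts by the weights, and let $\chi:\Gamma\to\C^*$ be the character by which $W$ transforms. A \emph{$G$-spin curve} is a stable orbifold curve with a representable principal $\Gamma$-bundle, together with an isomorphism of the line bundle associated to $\chi$ with $\omega_{\log}$. Let $\mathcal V$ be the bundle associated to $V$. The moduli stack $\W_{g,n}$ is smooth and proper \cite{Po}. Over a smooth curve its points are the conjugacy classes of tuples in $G$ satisfying the \emph{selection rule}
\begin{equation}\label{sel}
\textstyle\prod_{i=1}^g[k_i,l_i]\cdot h_1\cdots h_n=J^{2g-2+n}.
\end{equation}
A \emph{rigidification} at a marking is a trivialization of the bundle there, compatible with the residue. Rigidified curves with monodromies $h_1,\dots,h_n$ form a finite \'etale cover $\W_g(h_1,\dots,h_n)$ of a union of components of $\W_{g,n}$.

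The sector $\Sec_h$ is the Jacobian module of top forms of $W|_{V^h}$, placed in degree $\frac12\dim V^h+\age(h)-1$. It is \emph{narrow} if $V^h=0$, and \emph{broad} otherwise. The state space is $\HH^{\rm FJRW}=(\bigoplus_h\Sec_h)^G$. The virtual class gives maps
\[
\mathsf c:\Sec_{h_1}\otimes\dots\otimes\Sec_{h_n}\to H^*(\W_g(h_1,\dots,h_n))
\]
with the following standard properties.
\begin{enumerate}
\item[(F1)] The class $\mathsf c$ is graded symmetric, and equivariant for changes of rigidification. For a subgroup containing $J$, the class is the pull-back of the class for $G$.
\item[(F2)] The class $\mathsf c(a_1,\dots,a_n)$ has complex degree $g-1+\sum\deg a_j$.
\item[(F3)] Inserting $\one\in\Sec_J$ amounts to pulling back by the forgetful map. For $(g,n)=(0,3)$ it gives the pairing.
\item[(F4)] Pulling back by a map which glues two markings of monodromy $h,h^{-1}$ amounts to inserting the Casimir element of $\Sec_h\otimes\Sec_{h^{-1}}$.
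\item[(F5)] On narrow states $\mathsf c$ is Witten's top Chern class \cite{CLL,KO}. It is unchanged by $G$-invariant deformations of $W$. It equals $c_{\rm top}((R^1\pi_*\mathcal V)^\vee)$ if $\mathcal V$ has no sections on any fibre (concavity). In cohomological degree zero it is the degree of the Witten map.
\end{enumerate}
For diagonal groups these are the axioms of \cite{FJR}. For arbitrary $G$, Favero and Kim \cite[\S\S3--5]{FK} construct the virtual factorization compatibly with base change of the moduli stack, which covers rigidifications and subgroups. They prove the gluing and unit properties on the factorizations, before pushing forward to $\Mb_{g,n}$. We take the homogeneous component of their theory. Our arguments apply to any construction of the CohFT with the properties (F1)--(F5).

We normalize $\Lambda_{g,n}$ as $|G|^{1-g}$ times the push-forward from $\W_{g,n}$, so that $\eta(\one,\phi)=1$. A genus zero invariant is then a sum over all tuples satisfying \eqref{sel}. Other normalizations and sign conventions only rescale $u$ in the formulas below.

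\begin{lem}\label{state}
The graded space $\HH^{\rm FJRW}$ is isometric to $H^*_{\rm CR}(\X_r)$. For $h\in G_0$ one has $\Sec_h^J=0$ unless $h\in\{1,J,J^{-1}\}$, and $\Sec_1^J=H^1(\E)$. For $h\neq1$, a non-zero state $a\in\Sec_h^J$ satisfies $e^{2\pi i\deg a}=\det h$.
\end{lem}
\begin{proof}
We follow the counting argument of \cite{CR}. The assertions for $h\in\langle J\rangle$ are checked directly from the three weight systems. Fix $\bar h\ne1$ in $\bar G$, and let $D$ be the order of $J$. The lifts of $\bar h$ to $\Gamma$ form a coset of $\C^*$. Exactly $D$ of them lie in $G$, and the sum of $\dim V^h$ over all lifts is $\sum Dq_i=D$.

Let $N_i$ be the number of lifts in $G$ with $\dim V^h=i$. Let $N'$ be the number of lifts outside $G$ with $V^h\ne0$. For the latter, $W$ vanishes on $V^h$, so $V^h$ is a line and gives one fixed point on $\E$. Comparing the two counts gives $N_0=N'+N_2$.

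A lift in $G$ with $\dim V^h=1$ gives neither fixed points nor $J$-invariant states. A lift with $\dim V^h=2$ gives a non-empty finite set of fixed points, and $\Sec_h^J$ is the reduced $H^0$ of this set. The centralizer of $\bar h$ acts on the coset through a character, so all lifts have the same stabilizer. Hence
\[
\textstyle\bigoplus_{h\mapsto\bar h}\Sec_h^J\cong H^0(\E^{\bar h})
\]
as representations of the centralizer. These states have $\dim V^h\in\{0,2\}$, which gives the last assertion.

It remains to show that their degrees lie in $(0,1)$. This is clear if $\dim V^h=2$. If $h$ is narrow, write $h=\diag(e^{2\pi i\Theta_j})$ with $0<\Theta_j<1$. Each monomial of $W$ has a positive integer as its $\Theta$-weight. As $\E$ has genus one, $(1,1,1)$ is interior to the Newton polygon of $W$. So $\age(h)\ge1$, with equality only for $h=J$. The same argument for $h^{-1}$ gives $\age(h)<2$.
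\end{proof}

\subsection{Reduction to the group of translations}

\begin{prop}\label{reduction}
One has $r\gamma_{(W,G)}=\gamma_{(W,G_0)}$.
\end{prop}
\begin{proof}
The character $\rho=\det/\chi$ maps $\Gamma$ onto $\bmu_r$, with kernel $G_0\cdot\C^*$. So a $G$-spin curve carries a $\bmu_r$-cover, and a rigidification lifts a marking to this cover. The components on which the cover is trivial contribute $\gamma_{(W,G_0)}/r$. Fix $m>1$, and consider only the components on which the monodromy group of the cover is $\bmu_m$. We show that their contribution $N$ to $\langle\phi^{n+1}\rangle_{1,n+1}$ is zero.

Let $\alpha,\beta$ be a basis of $H^1(\E)$ on which $G$ acts by $\rho$ and $\rho^{-1}$. The class $\mathsf c(\alpha,\beta,\phi^n)$ on $\W=\W_1(1,1,J^{-1},\dots,J^{-1})$ pairs with divisors. Let $\tilde x,\tilde y$ be the lifts of the first two markings. Forgetting everything else maps $\W$ to the moduli space $B$ of covers with two lifted markings. This is the universal cover curve over the moduli space with one lifted marking. It has sections $\Sigma_k=\{\tilde y=k\tilde x\}$, for $k\in\bmu_r$. On a smooth fibre, $\bmu_m$ acts on each component as a group of translations. So the differences of the $\Sigma_k$ within a coset of $\bmu_m$ are torsion there. Since each coset sums to zero, the class
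\[
\textstyle\sum_{k\in\bmu_r}k^{\pm1}[\Sigma_k]\in H^2(B,\C)
\]
is a combination of components of singular fibres. We pull this relation back to $\W$ and integrate $\mathsf c(\alpha,\beta,\phi^n)$.

The pull-back of $\Sigma_k$ consists of curves with the first two markings on a rational tail. By (F2), the state at the node on the genus one side must be $\phi$. By (F3), the tail then has no other marking. The integral is a non-zero constant times $k^{\mp1}\eta(\alpha,\beta)N$. With the matching sign, the left side of the relation therefore gives a non-zero multiple of $N$.

The right side is supported on curves with a non-separating node. By (F4) it gives a sum over $h$ of integrals
\[
\int_{\W_0(1,1,J^{-1},\dots,J^{-1},h,h^{-1})}w\cdot \mathsf c(\alpha,\beta,\phi^n,\Delta_h).
\]
Here $\Delta_h$ is the Casimir element. The multiplicity $w$ depends only on $h$ and on the connected component of the moduli of $\bmu_r$-covers with lifted markings.

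Suppose $\rho(h)\neq1$. Moving the first marking around the branch point replaces $\tilde x$ by $\rho(h)\tilde x$. So changing the first rigidification by $h$ preserves $w$, while it multiplies the class by $\rho(h)^{\pm1}$. The integral vanishes.

Suppose $\rho(h)=1$. Then $w$ is invariant under $J$ at either branch, so only the $J$-invariant part of $\Delta_h$ matters. By Lemma~\ref{state}, $h\in\{1,J^{\pm1}\}$. If $h=J^{\pm1}$, one insertion is $\one$ and the integral vanishes by (F3). If $h=1$, the cover is trivial. Changing rigidifications only rescales $\alpha$ and $\beta$, so we may assume that the four relevant lifts lie on one sheet. The integral is then alternating in four vectors of the plane $H^1(\E)$, and it vanishes.
\end{proof}

For any theory or solution of type $r$ we put
\begin{equation}\label{e246}
e_2=-24r\gamma,\qquad e_4=e_2^2-12e_2',\qquad e_6=e_2e_4-3e_4'.
\end{equation}

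\begin{cor}\label{chazy}
In FJRW theory, $(e_2,e_4,e_6)$ depends only on $(d,|T|)$, and it satisfies the Ramanujan system
\begin{equation}\label{ram}
12e_2'=e_2^2-e_4,\qquad 3e_4'=e_2e_4-e_6,\qquad 2e_6'=e_2e_6-e_4^2 .
\end{equation}
For $r=4,6$ the FJRW solution has a double cover.
\end{cor}
\begin{proof}
For the first part we may take $G=G_0$. The pair is recovered from the section ring of $(\E,\mathcal O(1))$ and from $T$. For given $(d,|T|)$ these data form a connected family, because modular curves are connected. So (F5) gives the first claim.

For $G=G_0$ we have $\Phi=0$, since \eqref{weight} requires four odd insertions from a plane. By Lemma~\ref{gred}, the Belorousski-Pandharipande relation on $\Mb_{2,3}$ therefore gives one and the same differential equation for $\gamma$ in all these theories. By \cite[Proposition 1]{LSZ} it is the Chazy equation $2e_2'''-2e_2e_2''+3e_2'^2=0$, which is equivalent to \eqref{ram}.

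For $r=4,6$ let $G'=\det^{-1}(\bmu_{r/2})$. By Lemma~\ref{state}, $\HH^+$ is the $G/G'$-invariant part of the state space of $G'$. In genus zero, a $G$-spin curve with monodromies in $G'$ comes from a $G'$-spin curve. By (F1) and Proposition~\ref{reduction}, the theory of $(W,G')$ is a double cover.
\end{proof}

\section{Local expansions and rigidity of the WDVV equations}\label{sec3}

\subsection{Cayley transformation}\label{sec:cayley}

Let $\tau(u)$ be a M\"obius map with $\tau(0)=\tau_*\in\mathbb H$ and $\tau(\infty)=\bar\tau_*$. It is unique up to rescaling $u$. Choose $\mathsf j$ with $\mathsf j^2=\frac{2\pi i}r\frac{d\tau}{du}$; it is a constant multiple of $\tau-\bar\tau_*$. Let $\varphi$ be a quasi-modular form of weight $k$. Its completion $\hat\varphi(\tau,\bar\tau)$ is obtained by replacing $E_2$ with $\hat E_2=E_2-3/(\pi\operatorname{Im}\tau)$. Following \cite{Za,SZ}, put
\[
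\Cay\varphi=\mathsf j^{\,k}\,\hat\varphi(\tau(u),\bar\tau_*)\in\C[[u]].
\]
This is the transformation denoted $\Cay_{\rm hol}$ in \cite[\S3]{SZ}. It is a ring homomorphism, and $\Cay(\partial\varphi)=(\Cay\varphi)'$.

The function $\tau$ is transcendental over the quasi-modular forms, since these are periodic. After adjoining $\C(\tau)$, the map $\Cay$ is an automorphism. Hence $\Cay$ is injective and extends to the field of fractions. For the same reason $u,\Cay E_2,\Cay E_4$ are algebraically independent.

The triple $(r\,\Cay E_2,r^2\Cay E_4,r^3\Cay E_6)$ is the solution of \eqref{ram} with initial value
\begin{equation}\label{init}
\bigl(\lambda\hat E_2(\tau_*),\ \lambda^2E_4(\tau_*),\ \lambda^3E_6(\tau_*)\bigr),
\end{equation}
and every $\lambda\in\C^*$ occurs. We call it a \emph{Cayley triple at $\tau_*$}. A solution $(F,\gamma)$ is \emph{modular} if \eqref{e246} is a Cayley triple. By (G1)--(G3), applying $\Cay$ to the GW theory gives a modular solution $(\tilde F,\tilde\gamma)$, which has a double cover if $r=4,6$.

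\begin{thm}[Rigidity]\label{rigid}
Let $(F,\gamma)$ be a modular solution of type $r$. If $r=4,6$, assume that it has a double cover. Choose $\Cay$ so that $\tilde\gamma=\gamma$. Then $F$ is isomorphic to $\tilde F$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Semisimplicity}

Let $\kk$ be an algebraic closure of $\C((u))$, and $\mathbb K$ an algebraic closure of $\kk(t_0,t)$. The flat derivations $\partial_a$, $a\in\HH$, extend to $\mathbb K$. A solution is \emph{semisimple} if the quantum algebra $(\HH\otimes\mathbb K,\circ)$ is.

Every character $\kappa$ of this algebra is a closed one-form. Indeed, let $\pi$ be the projector onto its local factor, of dimension $m$. Then $m\kappa(a)=\tr(\pi\,a\circ)$. The derivative of a projector is off-diagonal, so $m\,\partial_b\kappa(a)=\tr(\pi\,\partial_b(a\circ))$, which is symmetric in $a$ and $b$.

\begin{prop}\label{ss}
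A modular solution is semisimple.
\end{prop}
\begin{proof}
Suppose that some local factor has dimension at least two. Write its character as $\kappa=\eta(s,\cdot)$. Then $s\circ a=\kappa(a)s$, so $s$ lies in the socle of the factor, and $\eta(s,s)=\kappa(s)=0$. Let $D=\sum s^a\partial_a$, and let $\mathbb K_0=\ker D$. We have $Du=\kappa(\one)=1$.

Define $P$ by $Pa=\partial_as$. It is self-adjoint because $\kappa$ is closed. Differentiating $\eta(s,s)=0$ gives $Ds=Ps=0$. So the components of $s$ lie in $\mathbb K_0$.

We claim that $\mathbb K_0(u)$ is stable under every $\partial_a$. Since $[D,\partial_a]=-\partial_{Pa}$, an element $h\in\mathbb K_0$ satisfies $D(dh)=-dh\circ P$. In particular $DP=-P^2$. Choose $u_0\in\C$ such that $M=(1-(u-u_0)P)^{-1}$ exists. Then $DM=PM$, so $dh\circ M$ has entries in $\mathbb K_0$. The same then holds for $PM$. Therefore $M=1+(u-u_0)PM$ has entries in $\mathbb K_0(u)$, and so has $dh$. This proves the claim.

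Now $D(\partial_a\partial_bF)=\kappa(a)\kappa(b)\in\mathbb K_0$, so $\partial_a\partial_bF\in\mathbb K_0+\mathbb K_0u$. By the claim, all higher derivatives of $F$ lie in $\mathbb K_0(u)$. Take $z\in\HH'$ with $\eta(z,z)\neq0$. Then \eqref{getzler} shows that $u,\gamma,\gamma'$ are algebraically dependent over $\mathbb K_0$.

On the other hand, $\C((u))$ is a differential subfield for $D$, with field of constants $\C$. So it is linearly disjoint from $\mathbb K_0$ over $\C$. Thus $u,\gamma,\gamma'$ are algebraically dependent over $\C$, which contradicts modularity.
\end{proof}

We recall two formulas of Dubrovin and Zhang for semisimple solutions. Their derivation is differential-algebraic, so they apply over $\mathbb K$. Let $\Eu$ be the Euler field and $\mu=\deg-\frac12$. Let $v_\alpha$ be the canonical coordinates, which are the eigenvalues of $\Eu\circ$. Let $\pi_\alpha$ be the idempotents and $\beta_{\alpha\alpha'}$ the rotation coefficients. Then \cite{DZ1,DZ2}
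\begin{gather}
dF_1=\tfrac12\sum_{\alpha<\alpha'}(v_\alpha-v_{\alpha'})\,\beta_{\alpha\alpha'}^2\,d(v_\alpha-v_{\alpha'})-\tfrac1{48}\sum_\alpha d\log\eta(\pi_\alpha,\pi_\alpha),\label{Gfun}\\
(\Eu\circ\Eu)F_1=-\tfrac12\tr(\mu^2\,\Eu\circ)+\tfrac1{24}\tr\bigl(((\tfrac12-\mu)\Eu)\circ\bigr).\label{vir}
\end{gather}

For $r=2,3$ define the partial trace $\Tr\in\operatorname{End}(\HH_{1/r})$ by $\eta(\Tr a,b)=\sum_iK(a,b,x_i,x^i)$. Here $x_i$ is a basis of $\HH_{1/r}$, and $x^i$ is the dual basis of $\HH_{1-1/r}$. The left side of \eqref{vir} is $\gamma\,\eta(\Eu,\Eu)$. Comparing the terms quadratic in $t$ gives $\frac14\gamma=\frac1{96}\Tr$ for $r=2$, and $\frac49\gamma=2(\frac5{216}-\frac1{72})\Tr$ for $r=3$. Hence
\begin{equation}\label{trace}
\Tr=24\gamma\cdot\mathrm{Id}\qquad\text{for every semisimple solution of type $2$ or $3$.}
\end{equation}

We also need the reconstruction lemma of \cite{FJR,KS}. From now on $ab$ denotes the product at $t=0$.

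\begin{lem}\label{recon}
If the algebra $\HH\otimes\kk$ at $t=0$ is generated in degrees at most $\frac13$, then $f$ and $K$ determine $\Phi$.
\end{lem}
\begin{proof}
Modulo shorter correlation functions and their derivatives, WDVV gives
\begin{equation}\label{shift}
\LL a,b,xy,\dots\RR\equiv\LL xa,b,y,\dots\RR+\LL a,yb,x,\dots\RR-\LL ab,x,y,\dots\RR .
\end{equation}
By \eqref{weight}, among five or more insertions at most two have degree at most $\frac13$. So the insertion of third largest degree is a sum of products $xy$ with $x,y\in\HH'\otimes\kk$. Apply \eqref{shift} with $a,b$ the two insertions of largest degree. The pair of largest degrees increases lexicographically, and an insertion $\phi$ gives the derivative of a shorter function. The lemma follows by induction.
\end{proof}

\subsection{Rigidity for $\mathbb P^1_{2,2,2,2}$}

Here $\HH'=\HH_{1/2}$ has dimension four and $\Phi=K(t,t,t,t)/24$. Work in an orthonormal basis, and put $Q_{ab|cd}=\sum_{x,y}K_{abxy}K_{xycd}$. WDVV says that
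\[
\textstyle\sum_x(K_{abex}K_{cdhx}+K_{abhx}K_{cdex})+\eta_{ab}K'_{cdeh}+\eta_{cd}K'_{abeh}
\]
is symmetric in $a,b,c,d$. Exchange $b$ and $c$, and take the trace over $c=d$. This gives
\begin{equation}\label{wdvv2}
Q_{ae|bh}+Q_{ah|be}=2K'_{abeh}+K(a,b,\Tr e,h)+K(a,b,e,\Tr h)+\eta_{ab}\Tr'_{eh}.
\end{equation}
A further trace expresses $\Tr'$, and then $K'$, as a polynomial in $K$. So \emph{$K(0)$ determines $F$}, for any solution of type $2$.

\begin{prop}\label{r2}
A modular solution of type $2$ has an orthonormal basis in which the only non-zero components of $K$, up to symmetry, are $K_{iiii}=Y$, $K_{iijj}=Z$ for $i\ne j$, and $K_{1234}=X$. Moreover
\[
\{Y-Z,\ 2Z+2X,\ 2Z-2X\}=\{-\tfrac16(e_2+x)\ :\ x^3-3e_4x-2e_6=0\},
\]
in any prescribed order. In particular Theorem~\ref{rigid} holds for $r=2$.
\end{prop}
\begin{proof}
By \eqref{trace}, $\Tr=-e_2/2$ is a scalar. Solving the three equations \eqref{wdvv2}, one for each pairing of the indices, gives
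\[
Q_{ab|eh}=K'_{abeh}+\Tr K_{abeh}+\tfrac12\Tr'(\eta_{ae}\eta_{bh}+\eta_{ah}\eta_{be}-\eta_{ab}\eta_{eh}).
\]
View $K$ as an operator on the nine-dimensional space of traceless symmetric matrices. Then
\begin{equation}\label{ricc}
K'=K^2-\Tr K-\Tr',\qquad \tr K=3\Tr .
\end{equation}
These equations determine every $\tr K^m$ recursively from $\Tr$. By \eqref{ram}, a root $x$ of the cubic satisfies $6x'=e_2x-x^2+2e_4$. Hence the three functions $\omega_i=-(e_2+x_i)/6$ solve the scalar form of the first equation in \eqref{ricc}, and their sum is $\Tr$. So the eigenvalues of $K$ are the $\omega_i$, each of multiplicity three. They are distinct at $u=0$, because $e_4^3\neq e_6^2$ there.

Call an operator \emph{symmetrizable} if it comes from a totally symmetric tensor with scalar partial trace. That scalar is then one third of the trace of the operator. The identity and all derivatives of $K$ are symmetrizable. By \eqref{ricc}, so is every polynomial in $K(0)$. Thus a spectral projector $\Pi$ of $K(0)$ comes from a totally symmetric tensor $\hat\Pi$ which fixes the identity matrix. It is the orthogonal projector onto a four-dimensional space $\mathcal A$ of symmetric matrices, with $\mathrm{Id}\in\mathcal A$.

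We show that $\mathcal A$ consists of the diagonal matrices in some orthonormal frame. The quartic form $\hat\Pi$ is not a cone, because $\mathrm{Id}\in\mathcal A$. In at most four variables, a form which is not a cone has non-zero Hessian \cite{GN}. So $\hat\Pi(v,v,\cdot,\cdot)$ is non-degenerate for some $v$, and $a\mapsto\hat\Pi(v,a,\cdot,\cdot)$ is an isomorphism $\HH'\to\mathcal A$. Define a product by $\hat\Pi(v,a*b,\cdot,\cdot)=\hat\Pi(a,b,\cdot,\cdot)$. Then $\hat\Pi(a,b,c,d)=\hat\Pi(v,v,(a*b)*c,d)$, so the product is commutative and associative. Since $\eta\in\mathcal A$, the space $\mathcal A$ is the algebra of its multiplication operators. The trace form on $\mathcal A$ is non-degenerate, so this algebra is semisimple, as required.

It follows that $\hat\Pi=\sum b^{\otimes4}$, summed over the frame. The nilpotent part $(K(0)-\omega_i(0))\Pi$ comes from a totally symmetric tensor in $\mathcal A\otimes\mathcal A$ which kills $\mathrm{Id}$. Such a tensor has the form $\sum n_b\,b^{\otimes4}$ with $\sum n_b\,b^{\otimes2}=0$, so it is zero.

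Distinct spectral projectors are orthogonal. So $\eta(b,b')^2=\frac14$ whenever $b$ and $b'$ belong to different frames. There is only one Hadamard matrix of order four, up to signs and permutations. We may therefore take the first frame to be the standard one, and the second to be $\frac12(\pm1,\pm1,\pm1,\pm1)$ with an even number of minus signs. The third projector is the complement, and it corresponds to an odd number of minus signs. Thus $K(0)=\sum\omega_i(0)\hat\Pi_i$ has the stated form. This form expresses invariance under the Weyl group of $D_4$, so it persists for all $u$.
\end{proof}

\subsection{Rigidity for $\mathbb P^1_{3,3,3}$}

Here $\HH'=U\oplus U^*$, where $U=\HH_{1/3}$ has dimension three. We write $t=x+y$ accordingly, and use Latin letters for vectors in $U$ and Greek letters for vectors in $U^*$. The tensors of $\Phi$ are $f(a,b,c)$, $K(a,b,\xi,\zeta)$, a five-point function $L$ with one argument in $U$, and a six-point function with none.

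WDVV for $(a,b,c,\xi)$, differentiated along $d$, says that
\begin{equation}\label{W1}
K(c,d,ab,\xi)+f'(a,b,d)\,\xi(c)\quad\text{is symmetric in }a,b,c.
\end{equation}
Consequently
\begin{equation}\label{Xi}
\Xi(a,b,c,d)=K(c,d,ab,\cdot)+f'(a,b,d)\,c+f'(a,b,c)\,d\ \in U\otimes\kk
\end{equation}
is totally symmetric. Work over $\kk$. Let $I$ be the kernel of $f:S^2U\to U^*$, and define $\nu:I\to U^*$ by $\nu(q)=f'(q,\cdot)$. For $q\in I$ and $q'\in S^2U$, formula \eqref{Xi} gives $\Xi(qq')=\partial_{\nu(q)}q'$. Hence
\begin{equation}\label{poisson}
\partial_{\nu(q)}q'=\partial_{\nu(q')}q\qquad(q,q'\in I).
\end{equation}
If $I$ is a complete intersection of three quadrics, then $S^4U=I\cdot S^2U$. In that case $f$ and $f'$ determine $\Xi$, then $K$, and then $\Phi$ by Lemma~\ref{recon}.

\begin{lem}\label{nondeg}
For a modular solution of type $3$, the space $I$ is a complete intersection of three quadrics, and $\nu$ is an isomorphism.
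\end{lem}
\begin{proof}
\emph{Step 1: $f:S^2U\to U^*$ is onto.} Let $N=\{v:f(v,\cdot,\cdot)=0\}$, so that the products $ab$ span $N^\perp$. For $v\in N$, condition \eqref{W1} gives $f'(v,b,d)\xi(c)=f'(v,c,d)\xi(b)$. So $f'(v,\cdot,\cdot)=0$. Thus $N$ is stable under $d/du$, and it is defined over $\C$. Next, \eqref{W1} gives $K(v,d,ab,\xi)=-f'(a,b,d)\xi(v)$. Therefore
\begin{equation}\label{van}
K(N,U,N^\perp,N^\perp)=0,\qquad K(N,N,N^\perp,U^*)=0 .
\end{equation}
At a point $t=y\in N^\perp$ we then have $a\circ v\in N$. For $\xi\in N^\perp$, \eqref{van} gives
\[
\eta(a\circ v,b\circ\xi)=0,\qquad \eta(a\circ b,v\circ\xi)=\tfrac12L(v,ab,\xi,y,y).
\]
By associativity, $L$ vanishes on $N\times(N^\perp)^4$.

Choose a complement of $N$ in $U$. Let $\C^*$ act with weight $1$ on $N$, trivially on the complement, and dually on $U^*$. We have just shown that $\Phi$ has no component of positive weight. So its weight zero part is a limit of solutions, and is a solution with the same $\gamma$. It is semisimple by Proposition~\ref{ss}. The group $\C^*$ preserves it, and hence preserves each canonical coordinate. So $\C^*$ acts trivially, and $N=0$.

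\emph{Step 2: $m=\dim\ker\nu$ is $0$ or $3$.} Write a character as $p$ on $U$ and $p^*$ on $U^*$. For $q\in S^2U$, the graph of every character satisfies
\[
R_q:=q(p)-K(q,y,p)-\tfrac12K'(q,y,y)-p^*(f(q))-f'(q,x)=0 .
\]
These graphs are Lagrangian, so the Poisson brackets $\{R_q,R_{q'}\}$ vanish on them (compare \cite{HMT}). By semisimplicity, no non-zero linear form in $(y,p)$ vanishes on all the graphs.

If $q\in\ker\nu$, then $R_q$ is a quadratic form in $(y,p)$. The bracket $\{R_q,R_{q'}\}$ is, up to sign, its derivative along $(f(q'),-f'(q'))$. This is a linear form, so it is zero. The directions $(f(q'),-f'(q'))$ span a space of dimension $6-m$. We obtain $m$ independent quadrics on an $m$-dimensional quotient space, and their common zeros span that space. This is impossible for $m=1,2$.

\emph{Step 3: $m\ne3$.} Suppose $\nu=0$. By Step 2, $R_q=q(p-My)$ for all $q\in I$ and some $M\in\operatorname{End}(U^*)\otimes\kk$. Also $I$ is spanned by the $x_ix_j$ with $i\neq j$, for some basis $x_i$ with dual basis $\xi_i$. Both $f$ and $f'$ are combinations of the $\xi_i^3$, so the basis may be taken constant. The symmetry of $K(q,y,p)$ in $y$ and $p$ forces $M$ to be a scalar $\delta$. Comparing coefficients in $R_q$ gives
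\[
K(x_i,x_j,y,p)=\delta(y_ip_j+y_jp_i)\quad(i\neq j),\qquad \delta'=-\delta^2 .
\]
So $\delta\in\C(u)$. Put $M_i=K(x_i,\cdot,\xi_i,\cdot)\in\operatorname{End}(U)\otimes\kk$. Then $M_i=\delta+w_i\otimes\xi_i$ with $\xi_i(w_i)=\Tr-3\delta$. Condition \eqref{W1} for $(x_2,x_2,x_1,x_1)$ gives $\xi_2(w_1)=0$.

Now differentiate $\eta(x_1\circ x_2,\xi_1\circ\xi_2)=\eta(x_1\circ\xi_1,x_2\circ\xi_2)$ along $x_k$ and $\xi_k$, sum over $k$, and set $t=0$. The five-point function does not appear, because $x_1x_2=0$. The result is
\[
2\delta^2=2\Tr'+2\tr(M_1M_2),\qquad\text{that is,}\qquad \Tr'=4\delta^2-2\delta\Tr .
\]
By \eqref{trace}, this contradicts the algebraic independence of $u,\gamma,\gamma'$.

\emph{Step 4.} Since $\nu$ is an isomorphism, the six equations $R_q=0$ express $(x,p^*)$ as polynomials in $(y,p)$. They define an affine space of dimension six over $\kk$. By Step 1, $U$ generates the quantum algebra over $\kk[x,y]$. So the spectrum of this algebra is a six-dimensional closed subscheme of that affine space, and the two coincide. The spectrum is finite over $(x,y)$, and its fibre over $0$ is the zero set of $I$. Hence $I$ is a complete intersection.
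\end{proof}

We say that $f$ has \emph{Hesse form} if, in a constant basis of $U$, its only non-zero components are $f(x_i,x_i,x_i)=A$ and $f(x_1,x_2,x_3)=C$. Such cubics make up the pencil of invariants of the reflection group $\mathsf G=G(3,3,3)$, of order $54$.

\begin{lem}\label{hesse}
Suppose that $I$ is a complete intersection and $\nu$ is an isomorphism. Then $f$ has Hesse form. After a common rescaling of any basis in which it has this form, there is a series $B$ with
\begin{equation}\label{ABC}
6A'=AB+2C^3-A^3,\qquad 6C'=C(B+A^2),\qquad 6B'=B^2-A^4 .
\end{equation}
The triple
\begin{equation}\label{triple}
\bigl(-3\Tr=2B-A^2,\quad A^4+8AC^3,\quad A^6-20A^3C^3-8C^6\bigr)
\end{equation}
solves \eqref{ram}, and it determines $F$ up to isomorphism.
\end{lem}
\begin{proof}
By \eqref{poisson}, there is a cubic $w\in S^3U\otimes\kk$ such that $\partial_\xi w\in I$ and $\nu(\partial_\xi w)=\xi$ for all $\xi$. It is smooth, so $w=\sum x_i^3+\lambda x_1x_2x_3$ in some basis over $\kk$. The Hesse cubic $(A,C)$ in this basis sends $\partial_\xi w$ to $(3A+\lambda C)\xi$. A cubic form which kills $I$ is unique up to scale. So $f$ and $f'$ span the Hesse pencil.

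The singular members of the pencil are triangles. If $f$ were one, we could choose the Hesse basis so that $f$ is a multiple of $\xi_1\xi_2\xi_3$. Then $f'$ would contain no $\xi_i^3$ and would be proportional to $f$. So $f$ is smooth and has finite stabilizer. For $h\in\mathsf G$, the equations $hf=f$ and $hf'=f'$ give $(h^{-1}h')f=0$, so $h'=0$. Thus $\mathsf G$ is constant, and $f$ has Hesse form.

As $K$ is determined by $f$ and $f'$, it is $\mathsf G$-invariant. It has four independent components,
\[
k_1=K(x_1,x_1,\xi_1,\xi_1),\ \ k_2=K(x_1,x_2,\xi_1,\xi_2),\ \ k_3=K(x_1,x_2,\xi_3,\xi_3),\ \ k_4=K(x_1,x_1,\xi_2,\xi_3).
\]
The WDVV equations for such tensors are those of \cite[\S2.3]{SZ}:
\begin{gather*}
Ck_2=C'+Ck_1,\qquad Ck_3=Ak_4,\qquad Ck_4=A'+Ak_2,\\
2Ck_2=Ck_1+Ak_3,\qquad Ck_4'=2k_4C',\qquad Ck_1'=2k_2C'.
\end{gather*}
Hence $k_4=\epsilon C^2$ for a constant $\epsilon$, with $k_3=\epsilon AC$ and $2k_2=k_1+\epsilon A^2$. Also $CA'-AC'=\epsilon C(C^3-A^3)$, so $\epsilon\ne0$. Rescale the basis so that $\epsilon=\frac13$, and put $B=-3k_1$. This gives \eqref{ABC} and $-3\Tr=-3(k_1+2k_2)=2B-A^2$. Differentiating shows that \eqref{triple} solves \eqref{ram}.

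The last two entries of \eqref{triple} generate the invariants of the reflection group of order $24$ generated by
\[
(A,C)\mapsto(A,e^{2\pi i/3}C),\qquad (A,C)\mapsto(A+2C,\,A-C)/\sqrt{-3}.
\]
The first map is induced by a diagonal change of basis of $U$, and the second by a multiple of the finite Fourier transform. So \eqref{triple} determines $f$ up to $\mathrm{GL}(U)$, and $f$ determines $F$.
\end{proof}

For a modular solution, \eqref{triple} equals \eqref{e246} by \eqref{trace}. So the two lemmas prove Theorem~\ref{rigid} for $r=3$.

\subsection{Rigidity for $\mathbb P^1_{4,4,2}$ and $\mathbb P^1_{6,3,2}$}

In both cases $\dim\HH^-=4$, while $\dim\HH^+$ is $5$ for $r=4$ and $6$ for $r=6$. Let $\iota$ act by $\pm1$ on $\HH^\pm$. By \eqref{weight} it preserves $F$ and $\tilde F$.

\paragraph{Step One: the restrictions to $\HH^+$.}
The double covers of $F$ and $\tilde F$ are isomorphic by the cases already proved. We check that their involutions are conjugate.

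For $r=4$, the involution is a reflection of $\HH_{1/2}$. It commutes with $K$, so it permutes the first frame of Proposition~\ref{r2} up to sign. A single sign change would reverse $X\neq0$. So it is a reflection in the Weyl group of $D_4$, and all these are conjugate.

For $r=6$, the involution fixes $f$ and $f'$, and so it fixes the Hesse pencil pointwise. It therefore lies in $\mathsf G$, whose involutions are all conjugate.

So we may assume that $F=\tilde F$ on $\HH^+$.

\paragraph{Step Two: idempotents along $\HH^+$.}
We work at the generic point of $\HH^+$. By (G4), the algebra of $\tilde F$ is that of the critical points of a generic invariant unfolding. The involution is $(x,y)\mapsto(-x,-y)$ for $r=4$ and $(x,y)\mapsto(-x,y)$ for $r=6$. It fixes one, respectively two, critical points, and these are non-degenerate. At a point which is not fixed, being critical imposes two independent linear conditions on the non-marginal parameters. So the other critical points form a smooth irreducible family. These are algebraic statements over the quasi-modular forms, and they are preserved by the injection $\Cay$.

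Thus $\HH^+$ is semisimple, with idempotents $\pi_i$. Four of them form one Galois orbit, and these are the ones which act non-trivially on $\HH^-$ for $\tilde F$.

For $F$, the quantum Euler class $\varepsilon=\sum_a x_a\circ x^a$, summed over dual bases of $\HH$, lies in $\HH^+$. We have $\eta(\varepsilon,\pi_i)=\dim\pi_i\HH\neq0$. So $\varepsilon$ is invertible, and $\HH$ is semisimple along $\HH^+$ by the criterion of \cite{Ab}. Each $\pi_i$ is then primitive in $\HH$, or is the sum of two idempotents $\pi_{i+},\pi_{i-}$ exchanged by $\iota$. The indices of the second kind form a Galois-stable set of four elements. Since there are at most six indices, this set meets the orbit above, and so equals it.

\paragraph{Step Three: the action on $\HH^-$.}
Normalize the idempotents compatibly with $\iota$. For indices of the second kind, let $n_i\in\HH^-$ be the normalized difference of $\pi_{i+}$ and $\pi_{i-}$, and put $b_{ij}=\beta_{i+,j+}-\beta_{i+,j-}$. In the frame $n_i$, the flat connection on $\HH^-$ has entries $b_{ij}\,d(v_i-v_j)$ and $\mu$ has entries $(v_i-v_j)b_{ij}$, up to universal signs. The Darboux-Egorov equations restrict to
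\[
\partial_kb_{ij}=b_{ik}b_{kj}\quad(k\ne i,j),\qquad \textstyle\sum_k\partial_kb_{ij}=0,\qquad\sum_kv_k\partial_kb_{ij}=-b_{ij},
\]
where $b_{ik}=0$ if $k$ is of the first kind.

Restrict \eqref{Gfun} to $\HH^+$. It becomes the sum of a form determined by $F|_{\HH^+}$ and Step Two, and of
\[
\textstyle\frac12\sum_iH_i\,dv_i,\qquad H_i=\sum_k(v_i-v_k)b_{ik}^2 .
\]
As $\gamma=\tilde\gamma$, we get $H_i=\tilde H_i$. The equations above give
\[
\partial_jH_i=b_{ij}^2,\qquad \partial_k(b_{ij}^2)=2b_{ij}b_{jk}b_{ki}.
\]
So $b$ and $\tilde b$ have the same squares and the same products around triangles. The graph of non-zero $b_{ij}$ is a disjoint union of complete graphs, by the first Darboux-Egorov equation. Hence $b_{ij}=\tilde b_{ij}$ after changing the signs of some $n_i$.

The isometry $n_i\mapsto\tilde n_i$ is then horizontal, so it is constant. It commutes with $\mu$ and with multiplication by $\HH^+$. After applying it, $\Phi$ and $\tilde\Phi$ agree up to second order in $\HH^-$.

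\paragraph{Step Four: the remaining terms.}
We now have $f=\tilde f$. By (G4), the algebra at $t=0$ is generated in degrees at most $\frac13$. By Lemma~\ref{recon}, it remains to compare $K$ on four vectors of $\HH^-$. Let $a$ be the one of largest degree. The next largest degree exceeds $\frac13$, so that insertion is a sum of products $xy$ with $x\in\HH^+$ of positive degree and $y\in\HH^-$. In \eqref{shift}, the last two terms have two insertions in $\HH^+$ and are known. The first term has a larger top degree. Induction completes the proof of Theorem~\ref{rigid}. \qed

\section{LG/CY correspondence via rigidity}\label{sec4}

\subsection{Initial conditions}

\begin{prop}\label{initial}
For every pair, the FJRW triple $(e_2,e_4,e_6)$ is a Cayley triple at the point \eqref{taustar}.
\end{prop}
\begin{proof}
By Corollary~\ref{chazy}, it suffices to check \eqref{init} for one pair with each value of $(d,|T|)$. The condition depends only on the $\mathrm{SL}_2(\mathbb Z)$-orbit of $\tau_*$. Since the four discriminants have class number one, it depends only on the discriminant.

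\medskip\noindent\emph{Abelian $G_0$.}
By \eqref{sel} for $G_0$, the invariant $\langle\phi^n\rangle_{1,n}$ vanishes unless $J^{2n}=1$. So the initial value has the form $(0,0,*)$ for $d=1,3$ and $(0,*,0)$ for $d=2$. These are the values \eqref{init} at discriminant $-3$ and $-4$, provided that $\gamma\neq0$.

For $(1,1)$, $(2,2)$ and $(3,3)$, take the Fermat polynomial with its maximal diagonal group. Then $\gamma$ is a Cayley transform of $-E_2/24$ by \cite[Theorem 1.1]{SZ}. For $(3,1)$ the same holds by \cite[Theorem 1]{LSZ}.

For $(2,1)$, take $W=x^4+y^4+z^2$ and $G=\langle J,\diag(1,1,-1)\rangle$, so that $r=2$. The space $\HH_{1/2}$ is spanned by the narrow state $b_0$ of the sector $-1$ and by the broad states $x^2dx\,dy$, $xy\,dx\,dy$, $y^2dx\,dy$. By \eqref{sel}, $K(0)$ vanishes unless $b_0$ occurs an odd number of times. Also $K(b_0,b_0,b_0,\cdot)$ vanishes on broad states by (F1), because the larger group of the next case fixes $b_0$ and no broad state. So $K(b_0,b_0,\cdot,\cdot)(0)=0$. Now \eqref{getzler} at the origin, with $z=b_0$, and \eqref{five} give
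\[
3\gamma'(0)=-\tfrac6{24}\langle b_0,b_0,b_0,b_0,\phi\rangle=-\tfrac1{64}\ne0 .
\]

\medskip\noindent\emph{The CM values.}
For the two other cases put $s_2=\hat E_2E_4/E_6$. The values of $j$ and $s_2$ determine \eqref{init} up to $\lambda$. Classically (see for instance \cite{Mi}), $(j,s_2)$ equals $(66^3,\frac{11}{21})$ at discriminant $-16$, and $(-3\cdot160^3,\frac{160}{253})$ at discriminant $-27$. So
\begin{equation}\label{CM}
\bigl(-\tfrac32,\ \tfrac{33}4,\ -\tfrac{189}8\bigr)\qquad\text{and}\qquad\bigl(-\tfrac83,\ \tfrac{160}9,\ -\tfrac{2024}{27}\bigr)
\end{equation}
are initial values of Cayley triples at these two points.

\medskip\noindent\emph{The case $(2,4)$.}
Take $W=x^4+y^4+z^2$ and $G=\mathsf P\times\{\pm1\}$. Here $\mathsf P\subset\mathrm{GL}_2(\C)$ is the group of order $16$ generated by the Pauli matrices, and $\pm1$ acts on $z$. Then $r=2$ and all states are narrow. By Appendix~\ref{app}, $K(0)$ has the form described in Proposition~\ref{r2}, with
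\[
(X,Y,Z)=\bigl(\tfrac{\sqrt2}4,\ 0,\ \tfrac14\bigr),\qquad \{Y-Z,\ 2Z\pm2X\}=\bigl\{-\tfrac14,\ \tfrac{1\pm\sqrt2}2\bigr\}.
\]
Let $(\tilde F,\tilde\gamma)$ be the Cayley transform with the first initial value in \eqref{CM}. The roots of its cubic at $u=0$ are $3$ and $-\frac32\mp3\sqrt2$, which give the same three numbers. By Proposition~\ref{r2}, $K(0)$ and $\tilde K(0)$ are isometric, and so $F\cong\tilde F$. In particular $F$ is semisimple, and \eqref{trace} gives $\gamma=\tilde\gamma$.

\medskip\noindent\emph{The case $(3,9)$.}
Take the Fermat cubic and $G=\bmu_3^3\rtimes\mathbb Z/3$, where $\mathbb Z/3$ permutes the variables. Then $r=3$, and $U$ has a narrow basis $a_0,a_+,a_-$. By Appendix~\ref{app}, the only components of $f$ are $A_i=f(a_i,a_i,a_i)$ and $C=f(a_0,a_+,a_-)$, and
\[
A_0=6+u+\cdots,\qquad A_\pm=54+\cdots,\qquad C=27+3u+\cdots .
\]
The space $I$ is spanned by the quadrics $Ca_i^2-A_ia_ja_k$. It is a complete intersection, because $C\ne0$ and $C^3\neq A_0A_+A_-$. Relation \eqref{poisson} says that $A_i'/A_i$ is independent of $i$. So $f$ has Hesse form after rescaling the $a_i$. At $u=0$ we have
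\[
\frac{C^3}{A^3}=\frac{27^3}{6\cdot54^2}=\frac98,\qquad\frac{A'}A=\frac16,\qquad\frac{C'}C=\frac19 .
\]
As $A'/A\neq C'/C$, the map $\nu$ is an isomorphism, and Lemma~\ref{hesse} applies. Equations \eqref{ABC} give $B+\frac54A^2=1$ and $B+A^2=\frac23$ at $u=0$. So $A^2=\frac43$ and $B=-\frac23$ there, and the triple \eqref{triple} has the second initial value in \eqref{CM}. By Lemma~\ref{hesse}, $F$ is isomorphic to the corresponding Cayley transform $\tilde F$. Again $F$ is semisimple, and \eqref{trace} gives $\gamma=\tilde\gamma$.
\end{proof}

\subsection{Proof of the correspondence}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{initial} and (G2), there is a Cayley transformation at $\tau_*$ which matches the genus one functions. If $r=1$, then $\Phi=0$ on both sides, and we let $\mathscr G$ be any graded isometry with $\mathscr G(\one)=\one$. If $r>1$, Theorem~\ref{rigid} and Corollary~\ref{chazy} give an isometry $\mathscr G$ which matches the genus zero potentials. Since $\Cay$ is a homomorphism of differential rings, part (a) follows from Lemma~\ref{gred}.

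For (b), shift both CohFTs to the generic point $t\in\HH'$. For degree reasons the shifted classes are polynomials in $t$. Both shifted theories are semisimple, by Proposition~\ref{ss} and the injectivity of $\Cay$. Teleman's theorem \cite{Te} states that a homogeneous semisimple CohFT with flat unit is given by a universal graph sum in its pairing, product, Euler vector and grading. The sum is symmetric in the idempotents, so it is a rational function of these data.

It follows that the coefficients of the shifted GW classes are rational in $t$ over the fraction field of the quasi-modular forms. Being polynomial in $t$, they are polynomials over that field. It also follows that $\Cay$ carries them to the shifted FJRW classes. Setting $t=0$ gives (b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The dimension of the state space determines $r$. The genus one function determines $j(\tau_*)$, which is the value of $1728e_4^3/(e_4^3-e_6^2)$ at $u=0$. Conversely, by Theorem~\ref{rigid} and Lemma~\ref{gred}, $r$ and the Cayley triple determine all correlation functions.

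All twenty cases occur. Take an elliptic curve with an automorphism of order $r$, and the line bundle $\mathcal O(d\cdot0)$ with $d=2$ or $3$. Let $T$ be trivial or $\E[d]$. The group $T\rtimes\bmu_r$ preserves the line bundle, so its lifts act on the section ring and define a pair.
\end{proof}

\appendix
\section{Narrow invariants in genus zero}\label{app}

For $h$ with eigenvalues $e^{2\pi i\Theta_j}$, $0\le\Theta_j<1$, put $\mathsf b(h)=\sum_jB_2(\Theta_j)$, where $B_2(x)=x^2-x+\frac16$. A three-point invariant is a sum over triples with $h_1h_2h_3=J$, and a concave triple contributes $1$. For a concave four-point invariant, (F5) and the Grothendieck-Riemann-Roch formula \cite{Ch} give a sum over quadruples with $h_1h_2h_3h_4=J^2$ of
\begin{equation}\label{grr}
\tfrac12\Bigl(\mathsf b(J)-\sum_{i=1}^4\mathsf b(h_i)+\sum_{\text{nodes}}\mathsf b(h_{\rm node})\Bigr).
\end{equation}
There is one node for each boundary point of $\Mb_{0,4}$. When the first two markings collide, $h_{\rm node}=J(h_1h_2)^{-1}$. In the cases below, $\mathcal V$ is a sum of direct images of narrow spin line bundles on covers of the curve. With one exception these covers have genus zero, which gives concavity.

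\paragraph{The quartic.}
The variable $z$ has monodromy $-1$ at every marking and contributes a factor $1$, so we omit it. Then $J=i$. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. An orthonormal basis of $\HH_{1/2}$ consists of the generator $b_0$ of the sector $-1$, and of the sums $b_k$ of the generators of the sectors $\pm i\sigma_k$, divided by $\sqrt2$. We have
\[
\mathsf b(\pm i)=\mathsf b(\pm i\sigma_k)=-\tfrac1{24},\qquad \mathsf b(-1)=-\tfrac16,\qquad \mathsf b(\pm\sigma_k)=\tfrac1{12}.
\]
The selection rule allows only the following insertions, where $k\neq l$ are non-zero.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{|c|c|c|c|c|}\hline
\text{insertions}&\text{quadruples}&\text{nodes, up to sign}&\text{value of \eqref{grr}}&K(0)\\\hline
b_k,b_k,b_k,b_k&8&i,\ i,\ i&0&0\\
b_0,b_0,b_k,b_k&2&i,\ \sigma_k,\ \sigma_k&1/4&1/4\\
b_k,b_k,b_l,b_l&8&i,\ \sigma_m,\ \sigma_m&1/8&1/4\\
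b_0,b_1,b_2,b_3&4&\sigma_1,\ \sigma_2,\ \sigma_3&1/4&\sqrt2/4\\\hline
\end{array}
\]

The invariant $\langle b_0,b_0,b_0,b_0,\phi\rangle$ is the square of a $4$-spin divisor class $w$ on $\Mb_{0,5}$. Write $\Mb_{0,5}$ as the blow-up of $\mathbb P^2$ at four points, with hyperplane class $H=\psi_5$ and total exceptional divisor $D=\sum_{i\le4}\Delta_{i5}$. Then $\kappa_1=3H-D$, $\sum_{i\le4}\psi_i=8H-3D$ and $\sum_{i<j\le4}\Delta_{ij}=6H-3D$. The formula of \cite{Ch} gives
\[
2w=-\tfrac1{48}(3H-D)+\tfrac1{12}(8H-3D)+\tfrac1{48}H-\tfrac1{48}(6H-3D)+\tfrac16D=\tfrac12H .
\]
Therefore
\begin{equation}\label{five}
\langle b_0,b_0,b_0,b_0,\phi\rangle=\tfrac1{16}.
\end{equation}

\paragraph{The cubic.}
Let $\omega=e^{2\pi i/3}$. The state $a_0$ is the sum over the three conjugates of $\diag(\omega^2,\omega,\omega)$. The states $a_\pm$ are the sums over the nine elements of determinant $\omega$ lying above each of the two $3$-cycles. These elements have $\Theta=(\frac19,\frac49,\frac79)$. Projecting \eqref{sel} to $\mathbb Z/3$ shows that only $f(a_i,a_i,a_i)$ and $f(a_0,a_+,a_-)$ can be non-zero. Counting triples gives
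\[
\langle a_0,a_0,a_0\rangle=6,\qquad\langle a_0,a_+,a_-\rangle=27 .
\]

For $\langle a_\pm,a_\pm,a_\pm\rangle$ there are $81$ triples, and the associated triple cover has genus one. The triples fall into nine orbits of size nine under conjugation by diagonal matrices. These orbits are the nine cube roots of the trivial bundle on the cover. Eight of them have no cohomology and contribute $1$. For the trivial root the Witten map is $x\mapsto\bar x^2$, of degree $-2$. So
\[
\langle a_\pm,a_\pm,a_\pm\rangle=9\,(8-2)=54 .
\]

The function $\mathsf b$ equals $-\frac16$ on $J^{\pm1}$ and on the class of $a_0$. It equals $\frac1{18}$ on $\diag(1,\omega,\omega)^{\pm1}$, and $-\frac1{54}$ on elements whose cube is $\omega^{\pm1}$. So \eqref{grr} gives
\begin{align*}
\langle a_0,a_0,a_0,\phi\rangle&=3\cdot\tfrac12\bigl(-\tfrac16+\tfrac46+\tfrac3{18}\bigr)=1,\\
\langle a_0,a_+,a_-,\phi\rangle&=27\cdot\tfrac12\bigl(-\tfrac16+\tfrac26+\tfrac2{54}+\tfrac1{18}-\tfrac2{54}\bigr)=3 .
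\end{align*}

\begin{rem}
There is an independent check in genus one. For the group $G_0$ of order $27$, the invariant $\langle\phi\rangle_{1,1}$ is concave. There are $216$ couples $(k_1,l_1)$ satisfying \eqref{sel}, and each contributes $\frac14\mathsf b(k_1)=\frac1{72}$. So $\langle\phi\rangle_{1,1}=\frac{216}{27\cdot72}=\frac19$. This agrees with the value $e_2(0)=-\frac83$ in \eqref{CM}.
\end{rem}

\end{document}
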